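\documentclass[prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}

\begin{document}

\title{Friction of a Recoiling Impurity at Arbitrary Coupling to a One-Dimensional Bose Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of quasiparticle scattering off a mobile impurity in a weakly interacting one-dimensional Bose gas, treating neither the coupling nor the recoil as a perturbation. The reflection probability is found in closed form for arbitrary coupling, impurity velocity, and quasiparticle energy, and for any impurity mass that is large compared with the boson mass. It gives the friction force from the phonon regime to temperatures above the chemical potential. The $T^8$ law, previously known only at weak coupling, occurs at every repulsion when the impurity mass takes a critical value, which we determine. For a slow impurity, three-phonon processes turn it into a $T^6$ law at the lowest temperatures. The recoil also removes the $T^2$ regime of a strongly coupled impurity, unless the impurity outweighs the bosons within a healing length.
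\end{abstract}

\maketitle

A particle that moves slowly through a superfluid is decelerated by the thermal excitations it meets on its way. This picture goes back to the work of Landau and Khalatnikov on helium \cite{LK}. Experiments with cold atoms can now follow such particles in one dimension, at couplings strong enough to deform the host \cite{Palzer,Catani,Meinert,Horvath}. The quasiparticles then scatter off a composite object, the impurity and its depletion cloud, and they set both parts in motion.

At the lowest temperatures the friction force in one dimension is proportional to $T^4$ \cite{CNF}. The coefficient has been expressed through the dispersion of the dressed impurity for any coupling \cite{GK,SGK,MA}. That approach yields only the first term in the low-energy expansion of the scattering amplitude. It does not describe higher temperatures, or the points where the coefficient vanishes.

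For weakly interacting bosons, the force beyond this first term is known in two limits. Petkovi\'c and Ristivojevic \cite{PR16} treated the coupling $G$ as a perturbation. They found a $T^8$ law at $G/g=M/m$, where $g$ is the boson repulsion and $M/m$ is the mass ratio, and left its fate at very low temperatures open. Later they allowed for an arbitrary coupling and found a $T^2$ regime \cite{PR23}. That calculation uses the reflection amplitude of a fixed barrier \cite{Kovrizhin,P22} and requires $G/g\ll M/m$, which excludes the $T^8$ law. Scattering off a fixed barrier has also been solved in a flowing condensate \cite{Danshita}. For strongly interacting bosons and a weakly coupled impurity, Petkovi\'c \cite{P20} obtained a $T^6$ law at the zero of the $T^4$ term.

In this Letter we find the reflection probability when the coupling and the recoil are both arbitrary, at any velocity of the stationary motion. The heavy-impurity results of Ref.~\cite{PR16} and the reflection probability used in Ref.~\cite{PR23} are its limiting cases. We show that the condition $G/g=M/m$ is the edge of a surface in the space of coupling, mass, and velocity, which extends to an impenetrable impurity. We calculate the $T^8$ force on the whole surface and, for a slow impurity, the $T^6$ force that eventually replaces it.

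The recoil is not a small effect. As we will see, it is negligible at strong coupling only if the impurity is much heavier than all the bosons within a healing length, a condition that a single atom hardly satisfies. The velocity dependence is needed for Bloch oscillations \cite{GK,SGK}, during which the impurity explores its entire band.

We consider the Hamiltonian
\begin{equation}
H=\int dx\left[\frac{\hbar^2}{2m}\partial_x\psi^\dagger\partial_x\psi+\frac g2\psi^\dagger\psi^\dagger\psi\psi\right]+\frac{P^2}{2M}+G\,\psi^\dagger(X)\psi(X),
\end{equation}
where $X$ and $P$ are the position and the momentum of the impurity. The gas has the mean density $n_0$, the sound velocity $v=\sqrt{gn_0/m}$, and the Luttinger parameter $K=\pi\hbar n_0/mv\gg1$. From now on we measure lengths in units of $\hbar/mv$, velocities in $v$, energies and temperature in $mv^2$, forces in $m^2v^3/\hbar$, and $\psi$ in $\sqrt{n_0}$. The action then equals $\hbar K/\pi$ times a functional that depends only on
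\begin{equation}
\tG=\frac{G}{\hbar v},\qquad \tM=\frac{Mv}{\hbar n_0}=\frac{\pi M}{Km}.
\end{equation}
Note that $\tG/\tM=Gm/gM$. We take $K\to\infty$ at arbitrary fixed $\tG$ and $\tM$. The saddle point obeys
\begin{gather}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+(|\psi|^2-1)\psi+\tG\delta(x-X)\psi,\label{GP}\\
\tM\ddot X=-\tG\,\langle\partial_x|\psi|^2\rangle,\label{Newton}
\end{gather}
where $\langle\cdots\rangle$ is the mean of the two one-sided limits at the impurity. The quasiparticles are the quantized small oscillations around this saddle point. Their scattering is therefore determined by the linearized equations.

The stationary motion with a velocity $|V|<1$ is described by two pieces of a gray soliton \cite{Hakim,SGK,Panochko}. Let $x$ now be the coordinate in the frame moving with this velocity. Up to a constant phase on each side,
\begin{equation}
\psi_0=\tau(x)+iV,\qquad \tau'=\kappa^2-\tau^2,\qquad \tau(\pm0)=\pm s,\qquad\kappa=\sqrt{1-V^2}.
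\end{equation}
The density is $\rho=V^2+\tau^2$, and the depletion is $\nu=1-\rho=\tau'$. The delta function in Eq.~(\ref{GP}) requires $\rho'(\pm0)=\pm2\tG\rho(0)$, that is,
\begin{equation}\label{sG}
\tG=\frac{s(\kappa^2-s^2)}{V^2+s^2}.
\end{equation}
Repulsion corresponds to $0<s<\kappa$ and attraction to $s>\kappa$. We assume that the chosen solution is dynamically stable, as is the state of lowest energy at a given momentum.

On either side of the impurity, the small oscillations are the known modes of a gray soliton \cite{Chen,Kovrizhin,Bilas}. The components of $\delta\psi$ and $\delta\psi^*$ at the frequency $\omega>0$ are
\begin{equation}\label{modes}
\delta\psi=(\psi_0-iz)^2e^{i(kx-\omega t)},\qquad \delta\psi^*=(\psi_0^*+i/z)^2e^{i(kx-\omega t)},
\end{equation}
as one verifies by substitution. Here
\begin{equation}
k=z-\frac1z,\qquad c=\frac12\Big(z+\frac1z\Big),\qquad w=c-V,\qquad \omega=kw .
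\end{equation}
Thus $c$ and $w$ are the phase velocities in the two frames, and $c^2=1+k^2/4$. At a given frequency, $z$ solves $z^4-2Vz^3-2\omega z^2+2Vz-1=0$. This quartic factorizes if we parametrize the frequency by $a>0$:
\begin{gather}
\omega=\Big(1-\frac{V^2}{W^2}\Big)\sinh2a,\qquad W=\cosh2a,\qquad \sinh b=\frac{V\sinh a}{W},\qquad\cos\phi=\frac{V\cosh a}{W},\notag\\
z_1=e^{a+b},\qquad z_2=-e^{a-b},\qquad z_{3}=z_4^*=e^{-a+i\phi},\label{roots}
\end{gather}
with $0<\phi<\pi$. Modes 1 and 2 propagate to the right and to the left. Modes 3 and 4 decay at $x\to+\infty$ and $x\to-\infty$, respectively.

The matching at the impurity becomes simple in terms of
\begin{equation}
Q=ik\tau+2Vc-1-\rho,\qquad \xi=wc,\qquad h=c^2-1+\xi .
\end{equation}
We omit the common exponential, so that $\partial_x$ acts as $ik+\nu\partial_\tau$. Equation (\ref{modes}) gives the density perturbation $\delta\rho=\partial_xQ$, and hence the current $\delta j=i\omega Q$. With $\delta\theta$ denoting the perturbation of the phase, direct substitution and the use of $k^2=4(c^2-1)$ give four identities:
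\begin{align}
\rho\,\delta\theta&=VQ+w(Q+\nu),\label{id1}\\
\delta\rho'-\frac{\rho'}{\rho}\delta\rho&=2\Big(\frac{2\tau^2}{\rho}-\nu\Big)Q-4wcQ-\frac{4V}{\rho}w(Q+\nu),\label{id2}\\
i\omega\,\delta\rho&=2(1+\rho)w(Q+\nu)-4w\big[c^2Q+\nu(\xi+\rho)\big],\label{id3}\\
\rho'\delta\rho'-\rho''\delta\rho&=4i\omega\nu\,(VQ-2\rho w).\label{id4}
\end{align}
Below, $\rho=V^2+s^2$ and $\nu=\kappa^2-s^2$ stand for the values at the impurity.

Let $X\propto e^{-i\omega t}$ be the displacement of the impurity, and let $A_j^\pm$ be the amplitudes of the modes on its right ($+$) and left ($-$). We write $\jump{f}=\sum_j(A_j^+f_j^+-A_j^-f_j^-)$ for the jump of a quantity $f$. At the displaced position, the current, the phase, and the density are continuous, while the logarithmic derivative of the density jumps by $4\tG$. The background current, the background phase gradient, and $(\rho'/\rho)'$ are even in $x$. Therefore $X$ drops out of all the conditions except the one for the density. With Eqs.~(\ref{id1}) and (\ref{id2}), they read
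\begin{equation}\label{match1}
\jump{Q}=\jump{w(Q+\nu)}=\jump{wcQ}=0,\qquad \jump{\delta\rho}=-X\jump{\rho'}=-4s\nu X .
\end{equation}
Since $\rho'(\pm0)=\pm2\tG\rho$, we have $\tG\langle f\rangle=\jump{\rho'f}/4\rho$ for any $f$. The linearized Eq.~(\ref{Newton}) thus becomes
\begin{equation}
\tM\omega^2X=\frac{\jump{\rho'(\delta\rho'+X\rho'')}}{4\rho}=\frac{\jump{\rho'\delta\rho'-\rho''\delta\rho}}{4\rho}=-2i\omega\nu\jump{w},
\end{equation}
where we used Eqs.~(\ref{id4}) and (\ref{match1}). Eliminating $X$ from the last condition in Eq.~(\ref{match1}) and using Eq.~(\ref{id3}), we find
\begin{equation}\label{match2}
\jump{wc^2Q}+\nu\jump{w(\xi+1-\Lambda)}=0,\qquad \Lambda=\nu\Big(1+\frac{2s}{\tM}\Big).
\end{equation}
The entire effect of the recoil is contained in the constant $\Lambda$.

For a wave incident from the left, $A_1^-=1$ and $A_2^+=A_3^-=A_4^+=0$. We denote by $Q_j$ the value of $Q$ on the side where mode $j$ is outgoing or decaying:
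\begin{equation}
Q_j=(-1)^{j+1}isk_j+2Vc_j-1-\rho .
\end{equation}
We also introduce $d_j=A_j^+-A_j^-$, the contributions $q_j=Q_jd_j+2isk_1\delta_{j1}$ of the individual modes to $\jump{Q}$, and the sums
\begin{equation}\label{ab}
\alpha=\nu\sum_jw_jd_j,\qquad\beta=\nu\sum_jw_j(\xi_j-\Lambda)d_j .
\end{equation}
The conditions (\ref{match1}) and (\ref{match2}) take the Vandermonde form
\begin{equation}\label{Vdm}
\sum_jq_j=0,\quad\sum_jw_jq_j=-\alpha,\quad\sum_jw_jc_jq_j=0,\quad\sum_jw_jc_j^2q_j=-\alpha-\beta .
\end{equation}
The $w_j$ are the roots of the monic quartic $p(w)=w^2(c^2-1)-\omega^2/4$, and $p'(w_j)=2w_jh_j$. For any polynomial $f$, the sum $\sum_jf(w_j)/p'(w_j)$ equals the coefficient of $w^3$ in the remainder of $f$ modulo $p$. It follows that Eq.~(\ref{Vdm}) is solved by $q_j=-(\alpha\xi_j+\beta)/2w_jh_j$. Equivalently,
\begin{equation}\label{dj}
\nu w_jd_j=-y_j(\alpha\xi_j+\beta)-\gamma\delta_{j1},\qquad y_j=\frac{\nu}{2h_jQ_j},\qquad\gamma=\frac{2is\nu\omega}{Q_1}.
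\end{equation}
Inserting this into Eq.~(\ref{ab}) and defining $S_n=\sum_{j=1}^4y_j\xi_j^n$, we are left with two equations,
\begin{equation}
(1+S_1)\alpha+S_0\beta=-\gamma,\qquad(S_2+\Lambda)\alpha+(1+S_1)\beta=-\gamma\xi_1 .
\end{equation}
They give $\alpha\xi_2+\beta=-\gamma N/D$, where
\begin{align}
D&=(1+S_1)^2-S_0(S_2+\Lambda),\label{D}\\
N&=\xi_1+\xi_2-\Lambda-\sum_{j=3,4}y_j(\xi_j-\xi_1)(\xi_j-\xi_2).\label{Nsum}
\end{align}
By Eq.~(\ref{dj}), the reflected amplitude is $A_2^-=-\gamma N/(2w_2h_2Q_2D)$.

Far from the impurity $|Q|=2|w|$, so a propagating mode has the density amplitude $|\delta\rho|=2\omega|A|$. A Bogoliubov wave contains a density of quanta proportional to $|\delta\rho|^2c/k$, and its group velocity is $d\omega/dk=h/c$. At a given frequency the quasiparticle flux is therefore proportional to $|w|h|A|^2$. The ratio of the reflected and the incident fluxes is
\begin{equation}\label{R}
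|r|^2=\frac{s^2\nu^2\,|k_1k_2|}{h_1h_2\,|Q_1Q_2|^2}\,\frac{N^2}{|D|^2}.
\end{equation}
This is our central result. All its ingredients are elementary functions of $a$ through Eq.~(\ref{roots}). As a check, Cramer's rule gives the transmission probability $|\bar D/D|^2$, where $\bar D$ is $D$ with $y_1$ replaced by $y_1^*$. One finds $|D|^2-|\bar D|^2=4N^2\,\mathrm{Im}\,y_1\,\mathrm{Im}\,y_2$, so the two probabilities add up to one.

The real function $N$ can be simplified. Equation (\ref{roots}) implies $\xi_1+\xi_2=1+W$ and $(w_3+c_1)(w_3+c_2)=-W$. We also have $\xi_3-\xi_j=(c_3-c_j)(w_3+c_j)$ and $2w_3h_3=\prod_{j\ne3}(c_3-c_j)$. Hence the sum in Eq.~(\ref{Nsum}) equals $-\nu W\,\mathrm{Im}(w_3/Q_3)/\mathrm{Im}\,w_3$, and
\begin{gather}
N=1+W-\Lambda-\frac{\nu W}{|Q_3|^2}\left[\kappa^2+s^2+2s\Big(1-\frac{V^2}{W}\Big)\frac{\cosh a}{\sin\phi}\right],\label{N}\\
-Q_3=1+s^2-\frac{V^2}{W}+2s\cosh a\sin\phi+2i\sinh a\,(s\cos\phi+V\sin\phi).\notag
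\end{gather}

The friction force follows by counting the reflected quasiparticles, as in Refs.~\cite{Fedichev,PR23}. There are only two open channels, so $|r|^2$ is the same for both directions of incidence. Each reflection transfers the momentum $\pm(k_1-k_2)$ to the dressed impurity. The incoming quasiparticles are thermal in the frame of the gas, where their energies are $\varepsilon_j=\omega+Vk_j$. With $n_B(\varepsilon)=(e^{\varepsilon/T}-1)^{-1}$, we obtain
\begin{equation}\label{F}
F=-\int_0^\infty\frac{d\omega}{2\pi}\,(k_1-k_2)\,|r|^2\,\big[n_B(\varepsilon_2)-n_B(\varepsilon_1)\big].
\end{equation}

We first examine low temperatures, where the behavior of Eq.~(\ref{R}) at $\omega\to0$ is needed. In this limit $\xi_{1,2}=h_{1,2}=1\mp V$ and $Q_{1,2}=\pm2V-1-\rho$. For the decaying modes, $\xi_3=0$, $h_3=-\kappa^2$, and $Q_3=-(\kappa+s)^2$. Let us abbreviate
\begin{equation}
\Delta=Q_1Q_2=\nu^2+4s^2,\qquad\sigma=2s^2-\nu\rho,\qquad Z=\kappa s+2V^2-\frac{2s^2}{(\kappa+s)^2}.
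\end{equation}
These satisfy $\nu^2Z=\kappa s\Delta-2\kappa^2\sigma$. The sums become
\begin{equation}
S_0=-\frac{2\nu Z}{\kappa^2\Delta},\qquad1+S_1=\frac{2\sigma}{\Delta},\qquad S_2+\Lambda=\frac{\nu\sigma}{\Delta}+\frac{2s\nu}{\tM},
\end{equation}
and Eq.~(\ref{D}) reduces to
\begin{equation}\label{D0}
D=\frac{2s\sigma M^*}{\kappa\Delta\tM},\qquad M^*=\tM+\frac{2\nu^2Z}{\kappa\sigma}.
\end{equation}
The quantity $M^*$ is the effective mass. Indeed, it is the derivative with respect to $V$, at fixed $\tG$, of the momentum $\tM V-2V(\kappa-s)+2\arctan(\kappa/V)-2\arctan(s/V)$ of the dressed impurity \cite{SGK}.

We expand Eq.~(\ref{N}) to first order in $W-1\simeq\omega^2/2\kappa^4$. The square bracket becomes $(\kappa+s)^2+(W-1)s/2\kappa$, while
\[
|Q_3|^2\simeq(\kappa+s)^4+(W-1)(\kappa+s)^2\big[s(1+2V^2)/\kappa+4V^2\big].
\]
This gives $N=N_0+N_1\omega^2/2\kappa^4+O(\omega^4)$, with
\begin{equation}\label{N01}
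N_0=\rho+\frac{2s}{\kappa+s}-\frac{2s\nu}{\tM},\qquad
N_1=\frac{2s}{\kappa+s}+\frac{(\kappa-s)\,[s+4V^2(s+2\kappa)]}{2\kappa(\kappa+s)^3}.
\end{equation}
Generically, therefore, $|r|=|\ell|\omega$. Using $k_1-k_2=2\omega/\kappa^2$ and $\varepsilon_{1,2}=\omega/(1\mp V)$ in Eq.~(\ref{F}), we find
\begin{equation}\label{T4}
F=-\frac{8\pi^3}{15}\,\ell^2T^4\,\frac{V(1+V^2)}{\kappa^2},\qquad\ell=\frac{\nu\tM N_0}{2\kappa\sigma M^*}.
\end{equation}
This is the known $T^4$ law \cite{CNF,GK,SGK,MA}, here with an explicit coefficient.

For an attractive impurity $\nu<0$, so $N_0$ is positive and the $T^4$ term never vanishes. For a repulsive one it vanishes at the critical mass
\begin{equation}\label{Mc}
\tM_c=2\tG\left[1+\frac{2s}{(V^2+s^2)(\kappa+s)}\right]^{-1}.
\end{equation}
At weak coupling, on the branch $s\to\kappa$, this is $\tM_c=\tG$, or $G/g=M/m$. For a slow impurity, $s=(\sqrt{4+\tG^2}-\tG)/2$ and $\tM_c=2(1-s^2)(1+s)/(2+s+s^2)$. The critical mass thus stays finite for an impenetrable impurity, where it equals $\hbar n_0/v$ in ordinary units. At $\tM=\tM_c$ we have $|r|=\ell_3\omega^3$, and Eq.~(\ref{F}) yields
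\begin{equation}\label{T8}
F=-\frac{128\pi^7}{15}\,\ell_3^2T^8\,\frac{V(1+V^2)(1+6V^2+V^4)}{\kappa^2},\qquad\ell_3=\frac{\nu\tM_cN_1}{4\kappa^5\sigma M^*}.
\end{equation}
At weak coupling $\ell=\tG(1-\tG/\tM)/2\kappa^4$ and $\ell_3=\tG/8\kappa^8$. Equations (\ref{T4}) and (\ref{T8}) then coincide with the results of Ref.~\cite{PR16} at $M\gg m$, including their full velocity dependence.

The coefficient $\ell_3$ is finite and positive everywhere on the surface (\ref{Mc}), so no tuning can produce a higher power of temperature. The positivity of $N_1$ at $0<s<\kappa$ is evident. It remains to show that $\sigma M^*=\sigma\tM_c+2\nu^2Z/\kappa$ is positive. The last term of $Z$ is smaller in magnitude than both $1/2$ and $s/2\kappa$. Since either $V^2\ge1/4$ or $\kappa^2>3/4$, we have $Z>0$, which settles the case $\sigma\ge0$. If $\sigma<0$, then $2s^2<\kappa^2(V^2+s^2)$, which implies $s<\kappa|V|$ and hence $Z>\kappa s$. Moreover, $|\sigma|<\nu\rho$ and $\tM_c<2s\nu/\rho$. Thus $|\sigma|\tM_c<2s\nu^2<2\nu^2Z/\kappa$, as required. For $\tM<\tM_c$, the function $N$ is negative at $\omega=0$ and positive at large $\omega$, so the impurity is perfectly transparent at some finite frequency.

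Next we consider a slow impurity in a wide range of temperatures. At $V=0$ we set $k=k_1$ and $c=c_1$, so that $W=1+k^2/2$. Then $\xi_{1,2}=c^2$, $\xi_{3,4}=-k^2/4$, and $h_{1,2}=-h_{3,4}=W$. Furthermore, $Q_{1,2}=isk-1-s^2$ and $Q_{3,4}=-(1+s^2+2sc)$. Equation (\ref{R}) becomes
\begin{equation}\label{Rslow}
\frac1{|r|^2}=1+\frac{4}{\tG^2k^2}\left\{\frac{2W(s+c)(W+s^2)+B\tG\,[sk^2/2-(1+s^2)c]}{2W(s+c)+B(1+s^2+2sc)}\right\}^2,\qquad B=s\Big(1-\frac{2\tG}{\tM}\Big).
\end{equation}
At $\tG/\tM\to0$ this is the reflection probability of a fixed barrier used in Ref.~\cite{PR23}. At $\tG\to0$ with $\tG/\tM$ fixed, it gives $|r|=k|\tG(1-\tG/\tM+k^2/4)|/2c^2W$. This is the heavy-impurity matrix element of Ref.~\cite{PR16}, from which both crossover functions of that work follow.

For $\tG\gg1$ and $\omega\ll1$, and for $\tM$ not close to one, Eq.~(\ref{Rslow}) reduces to
\begin{equation}
|r|^2=\frac{\ell^2\omega^2}{1+\ell^2\omega^2},\qquad\ell=\frac{\tG(\tM-1)}{\tM+2\tG}.
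\end{equation}
The law $F=-2\pi T^2V/3$ of Ref.~\cite{PR23} requires thermal phonons to be totally reflected. It therefore holds in the window $1/\tG+2/\tM\ll T\ll1$, which is absent for $\tM\lesssim1$ however strong the repulsion. A lighter impurity acts as a piston and transmits sound by moving with it. At high frequencies $|r|\simeq|\tG|/k_1$ for any mass and velocity. The classical limit of Eq.~(\ref{F}) thus converges, and the force is linear at high temperatures:
\begin{equation}
F=-TV\int_0^\infty\frac{d\omega}{2\pi}\,\frac{(k_1-k_2)^2}{\varepsilon_1\varepsilon_2}\,|r|^2 .
\end{equation}

The limit $T\to0$ at the critical mass needs a separate treatment, which we give for a slow impurity. Processes with three phonons are suppressed by $1/K$, but they carry a lower power of temperature than Eq.~(\ref{T8}). We describe them by the standard low-energy expansion in local operators. Let $n_R$ and $n_L$ be the right- and left-moving parts of the relative density fluctuation at the impurity. Up to total time derivatives, the leading parity-invariant operators that transfer momentum between the two branches are
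\begin{equation}\label{Hb}
H_b\propto\ell\,n_Rn_L+\ell_3\,\dot n_R\dot n_L+\frac{\ell'}{2}\,n_Rn_L(n_R+n_L).
\end{equation}
The first two terms produce a reflection amplitude proportional to $\ell\omega+\ell_3\omega^3$. Further terms contain more fields or more derivatives and give corrections that are small in $T$ or in $1/K$.

To determine $\ell'$, consider a long right-moving wave of small but finite amplitude $n_R$. At zeroth order in the gradients it is not reflected, and the impurity follows it adiabatically. At first order, the reflected wave is given by the linear response at the instantaneous density and relative velocity. Now $\ell$ vanishes in the unperturbed state and is even in $V$. To first order in the amplitude, the instantaneous coefficient is therefore $n_Rn_0\,\partial\ell/\partial n_0$. Comparison with $\partial^2H_b/\partial n_R\partial n_L$ gives $\ell'=n_0\,\partial\ell/\partial n_0$.

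By the golden rule, the force is determined by the spectral densities of the operators in Eq.~(\ref{Hb}) at a fixed point in space. Such correlators are evaluated far from the sound cone. There the dispersion and the mutual interaction of the phonons are regular perturbations \cite{ISG}, and the Luttinger liquid expressions apply. In particular, the result does not depend on whether the thermal quasiparticles are bosonic or fermionic. The spectral density of $n_R$ is $S(\omega)=\pi\omega[1+n_B(\omega)]/2K$, and that of $n_R^2/2$ is
\begin{equation}
\frac12\int\frac{d\omega'}{2\pi}\,S(\omega')S(\omega-\omega')=S(\omega)\,\frac{\omega^2+4\pi^2T^2}{48K}.
\end{equation}
The two cubic operators contribute equally. At $\ell=0$ we should thus replace $|r|^2$ in Eq.~(\ref{F}) by $\ell_3^2\omega^6+\ell'^2\omega^2(\omega^2+4\pi^2T^2)/24K$. To linear order in $V$, this gives
\begin{equation}\label{T6}
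F=-V\left(\frac{128\pi^7}{15}\,\ell_3^2\,T^8+\frac{16\pi^5}{105K}\,\ell'^2\,T^6\right).
\end{equation}
At $V=0$ and $\tM=\tM_c$, the prefactor of $N_0$ in $\ell$ equals $\tG(1+s)^2/4(1+s^2)^2$. Both $\tG$ and $\tM$ scale as $n_0^{-1/2}$, so their ratio is constant and $n_0\,\partial s/\partial n_0=s\nu/2(1+s^2)$. Equation (\ref{N01}) then yields
\begin{equation}\label{ells}
\ell_3=\frac{(1-s)(5+7s+4s^2)}{16(1+s^2)^2},\qquad\ell'=-\frac{(1-s^2)^2(1+2s)}{4(1+s^2)^3}.
\end{equation}
Since $\ell'\neq0$ at any repulsion, the true asymptotic law is $T^6$. It takes over below $T^*=|\ell'/\ell_3|/\pi\sqrt{56K}$. The ratio $|\ell'/\ell_3|$ equals $3\tG/4$ at weak coupling and tends to $4/5$ at strong coupling. In the first case the $T^8$ law survives well below the scale $mv^2/\sqrt K$ at which its derivation in Ref.~\cite{PR16} ends.

The derivation of the $T^6$ term did not use the weakness of the boson interaction, which allows an independent check. By Eqs.~(\ref{T4}) and (\ref{T6}), the ratio of the $T^6$ and $T^4$ terms is $2\pi^2(\ell'T/\ell)^2/7K$. For the strongly interacting gas of Ref.~\cite{P20}, one has $K\simeq1$ and $\ell\propto1-g_c/g$ with $g_c\propto n_0^2$. The two terms are then equal at $|1-g_c/g|=2\pi\sqrt{2/7}\,T$. This is precisely the crossover found there, in Eq.~(37), from fermionic perturbation theory.

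Equations (\ref{R}) and (\ref{F}) are the leading order of an expansion in $1/K$ at fixed $\tG$, $\tM$, $V$, and $T$. They require $T\ll K$ and, at strong repulsion, a temperature below the Josephson energy of the impurity, which is of the order of $K/\tG$. For attraction we assume $|\tG|\lesssim1$. Quantum corrections slightly shift the critical mass, and Eqs.~(\ref{T8}) and (\ref{T6}) refer to the actual zero of $\ell$. Since fixed $\tM$ implies $M\gg m$, we do not capture the factor $1-m^2/M^2$ of the weak-coupling amplitude \cite{PR16}, which matters near the integrable point $M=m$, $G=g$.

In summary, we have solved the scattering of Bogoliubov quasiparticles off a recoiling impurity at arbitrary coupling and velocity. The reflection probability (\ref{R}) determines the friction force through the single integral (\ref{F}). Its main consequences are the critical mass (\ref{Mc}), the $T^8$ law (\ref{T8}) at any repulsion, and the crossover (\ref{T6}) to $T^6$. Since $\tM$ depends on the density, the suppression of friction could be observed by changing the density of the gas, even for an impenetrable impurity. The same scattering solution can serve as the input for the momentum diffusion of the impurity and for the phonon-mediated interaction between two impurities \cite{SK}.

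\end{document}
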